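# Exact Privacy Accounting for DP-SGD in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the privacy curve of $k$ steps of DP-SGD to error $\eta$ in time polynomial in $\varepsilon$, $\log k$ and $\log(1/\eta)$. Earlier accountants with proven guarantees take time polynomial in the inverse of the error, and exact composition of general differentially private algorithms is #P-hard. The algorithm extends to arbitrary noise schedules and to every nesting of composition, Poisson subsampling and random allocation. It rests on a structure theorem: the likelihood ratio of any such algorithm is a generalized gamma convolution, and its distribution function satisfies an analyticity bound that does not deteriorate under composition. We also determine which other noise distributions allow exact composition. For symmetric log-concave noise with a unique mode and a piecewise polynomial log-density, the problem is in polynomial time if there is one piece and is #P-hard otherwise.

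## 1 Introduction

Differential privacy (DP) [DMNS06, DKM+06] limits how much the output of an algorithm can depend on one record.

**Definition 1.1.** An algorithm $M$ is $(\varepsilon,\delta)$-DP if $\Pr[M(x)\in S]\le e^\varepsilon\Pr[M(x')\in S]+\delta$ for all events $S$ and all databases $x,x'$ that differ by adding or removing one record. The least such $\delta$, as a function of $\varepsilon$, is the *privacy curve* of $M$.

Private algorithms are usually built by composing many simple steps. The main example is DP-SGD [ACG+16], in which each of $k$ steps samples a batch and releases a sum of clipped gradients with Gaussian noise. A *privacy accountant* computes the privacy curve of the whole run.

Kairouz, Oh and Viswanath [KOV15] found the optimal guarantee for $k$ algorithms with the same $(\varepsilon,\delta)$. Murtagh and Vadhan [MV16] showed that computing it for different parameters is #P-complete. Since then, work on accounting has concentrated on approximation.

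**Numerical accountants.** These discretize the privacy loss random variable of each step and convolve [MM18, KJH20, DGK+22]. For $k$ identical steps, Gopi, Lee and Wutschitz [GLW21] obtained time $\tilde O(\sqrt k/\varepsilon_{\rm error})$, where $\varepsilon_{\rm error}$ is the error in $\varepsilon$. Ghazi, Kamath, Kumar and Manurangsi [GKKM22] improved this to $\tilde O(\mathrm{polylog}(k)/\varepsilon_{\rm error})$ for a class that includes DP-SGD. Both bounds are exponential in the number of correct digits.

**Random allocation.** In random allocation, or balls-and-bins sampling, each record is used in one random step of each epoch [CGH+25]. Feldman and Shenfeld gave an accountant with time quadratic in $1/\varepsilon_{\rm error}$ [FS26a], and then one with nearly linear time [FS26b].

**Analytic accountants.** Edgeworth and saddle-point methods [WGZ+22, AAC+22] are fast, but their accuracy is limited by the number of steps. Zhu, Dong and Wang [ZDW22] invert the characteristic function by quadrature, without a bound on the running time. Su, Su and Wang [SSW26] obtain exponentially convergent quadrature for the discrete Gaussian mechanisms of the U.S. Census, using the fact that those losses lie on a common lattice.

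The hard instances of [MV16] are compositions of randomized response, so they say nothing about DP-SGD. We ask whether its accounting problem can be solved *exactly*, meaning that $b$ bits of the answer cost time polynomial in $b$.

### 1.1 Our Contributions

We show that it can. All our running times count bit operations, apart from reading and rounding the input.

**Theorem 1.2.** Consider $k$ steps of DP-SGD with Poisson sampling, using $s$ distinct pairs of noise scale and sampling probability. Its privacy curve on $[0,\varepsilon_{\rm up}]$ can be computed to additive error $\eta$, deterministically, in time
$$s\cdot\mathrm{poly}\big(\log k,\ \varepsilon_{\rm up},\ \log(1/\eta)\big).$$
The same bound, with $s=1$, holds for any number of identical epochs of random allocation with $k$ steps in total.

The noise scales and sampling probabilities are unrestricted. Computing $\varepsilon$ from $\delta$ has the same cost, with $\log(1/\delta)+\log(1/\varepsilon_{\rm error})$ in place of $\log(1/\eta)$ (Corollary 5.5). This improves the dependence on accuracy in [GLW21, GKKM22, FS26b] exponentially, for Gaussian noise.

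Theorem 1.2 is a special case of a result about *Gaussian circuits* (Definition 2.1), which describe any nesting of composition, subsampling and allocation.

**Theorem 1.3 (informal version of Theorem 5.4 and Corollary 5.6).** The privacy curve of a Gaussian circuit with $m$ gates and depth $D$ can be computed in time $m\cdot\mathrm{poly}(D,\varepsilon_{\rm up},\log(1/\eta))$. For bounded $\varepsilon_{\rm up}$, it is determined to error $\eta$ by $O(\log^2(1/\eta))$ numbers, however large the circuit is.

The polynomial dependence on $\varepsilon_{\rm up}$ cannot be made polylogarithmic unless $\mathrm{FP}=\#\mathrm P$ (Proposition 6.2). The choice of noise also matters.

**Theorem 1.4 (informal version of Theorem 6.1).** Let the noise have density proportional to $e^{-V}$, where $V$ is even, convex and piecewise polynomial, with a unique minimum. Exact composition is in polynomial time if $V$ is a polynomial, and is #P-hard otherwise.

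In particular, exact composition is #P-hard for Laplace noise and for Huber noise.

**Our Techniques.** We track the likelihood ratio $R$ in place of its logarithm. For one Gaussian step, $R$ is lognormal. Composition multiplies independent ratios, and sampling averages them. Thorin [Tho77] proved that lognormal laws are limits of sums of independent gamma variables. Bondesson [Bon15] proved that the class of such limits is closed under products. So $R$ stays in this class throughout the circuit.

We then prove a quantitative fact about the class (Theorem 3.3). To the right of its $2^{-B}$-quantile, every distribution function in it is analytic and bounded by $2^{O(B)}$ on discs whose radius is proportional to the distance from that quantile. All constants are absolute. It follows that $O(B)$ polynomials of degree $O(B)$ capture the distribution to $B$ bits. The algorithm locates the quantile at each gate and interpolates on a mesh that grows geometrically from it. Each level of the circuit loses only $O(\log B)$ bits.

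Several ingredients have precedents. Contour inversion for gamma convolutions is classical [Bon92], and gamma convolutions have been used to approximate sums of lognormals [FHK20]. Hackbusch [Hac07] convolves piecewise polynomials on graded meshes. Feldman and Shenfeld [FS26b] represent likelihood ratios on a dyadic grid, and repeated squaring is standard [MM18, GKKM22]. Our hardness proof encodes subset sums in the singularities of a convolution, in the spirit of the hardness of volume computation [DF88]. To our knowledge, the connection between privacy and gamma convolutions, and the uniform bound of Theorem 3.3, are new.

## 2 DP Preliminaries

For distributions $P,Q$, let $\delta(P\|Q)(\varepsilon)=\sup_S\,(Q(S)-e^\varepsilon P(S))$. The *privacy loss random variable* (PRV) is $Y=\log\frac{dQ}{dP}(\omega)$ with $\omega\sim Q$. Independent PRVs add under composition, and [GLW21]
$$\delta(P\|Q)(\varepsilon)=\mathbb E\,(1-e^{\varepsilon-Y})_+=\Pr[Y\ge\varepsilon+Z],\tag{1}$$
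where $Z$ is an independent standard exponential variable.

**Definition 2.1 (Gaussian circuit).** A Gaussian circuit is a directed acyclic graph with one output gate and three kinds of gates.

- $\mathsf{Gauss}(\mu)$, with $\mu\ge0$, is a leaf. It is one step with sensitivity $\mu$ and unit noise.
- $\mathsf{Compose}(u,v)$ runs $u$ and then $v$. A record that enters the gate enters both.
- $\mathsf{Choose}_p(u,v)$, with $p\in[0,1]$, runs $u$ and then $v$. A record that enters the gate enters $u$ with probability $p$, and otherwise enters $v$.

Leaves have depth $0$. A circuit of depth $D$ unfolds into a tree with $k\le2^D$ leaves, whose parameters we call $\mu_1,\dots,\mu_k$. Each record enters the root and makes independent choices, which gives it a participation vector $\beta\in\{0,1\}^k$.

An algorithm *follows* the circuit if step $t$ releases the sum of one vector per participating record, plus $\mathcal N(0,I)$ noise. That vector is a function of the record and the earlier outputs, and has norm at most $\mu_t$. We write $\delta_C(\varepsilon)$ for the worst privacy curve of an algorithm that follows $C$.

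A step of DP-SGD with noise scale $\sigma$ and sampling probability $p$ is $\mathsf{Choose}_p(\mathsf{Gauss}(1/\sigma),\mathsf{Gauss}(0))$. A $k$-fold composition takes $O(\log k)$ gates by repeated squaring. Allocation to $t$ steps also takes $O(\log t)$ gates, since
$$A_t=\mathsf{Choose}_{\lfloor t/2\rfloor/t}\big(A_{\lfloor t/2\rfloor},A_{\lceil t/2\rceil}\big).$$

Let $P=\mathcal N(0,I_k)$, and let $Q$ be the mixture of $\mathcal N((\beta_t\mu_t)_t,I_k)$ over $\beta$. The *ratio* of the circuit is $R=\frac{dQ}{dP}(\omega)$ with $\omega\sim P$. It is positive and has mean one. Directly from the definitions, the ratios of the three kinds of gates are
$$L_\mu=\exp(\mu\,\mathcal N(0,1)-\mu^2/2),\qquad R_uR_v,\qquad pR_u+(1-p)R_v,\tag{2}$$
where $R_u$ and $R_v$ are independent, even when $u=v$.

The following fact is standard; see [CGH+25] for allocation.

**Proposition 2.2.** Let $F$ be the CDF of $R$, and let $g_R(t)=\mathbb E\min(R,t)=\int_0^t(1-F)$. Then
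$$\delta_C(\varepsilon)=1-\min\{g_R(e^\varepsilon),\ e^\varepsilon g_R(e^{-\varepsilon})\}.\tag{3}$$

*Proof.* Fix a database and one extra record. Given $\omega\in\mathbb R^k$, simulate the algorithm on the database as follows. At step $t$, write the extra record's vector as $\mu_tv$ with $\|v\|\le1$, and use the noise $\omega_tv+\mathcal N(0,I-vv^\top)$.

If $\omega\sim P$, this gives the output without the extra record. If $\omega\sim Q$, it gives the output with that record. By post-processing, $\delta_C\le\max\{\delta(P\|Q),\delta(Q\|P)\}$. Equality holds for the empty database in dimension one. Finally, $\delta(P\|Q)(\varepsilon)=\mathbb E(R-e^\varepsilon)_+$ and $\delta(Q\|P)(\varepsilon)=\mathbb E(1-e^\varepsilon R)_+$. ∎

## 3 Generalized Gamma Convolutions (GGCs)

**Definition 3.1.** A distribution on $[0,\infty)$ is a *generalized gamma convolution* (GGC) if it is a weak limit of finite sums of independent gamma variables, with arbitrary shapes and rates.

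Positive constants are GGCs, and the class is closed under positive scaling and independent sums. We use two published theorems.

- Every lognormal distribution is a GGC [Tho77].
- The product of two independent GGC variables is a GGC [Bon15, Theorem 1].

Induction on (2) gives the following.

**Proposition 3.2.** The ratio of every Gaussian circuit is a GGC.

The next theorem is the main tool of the paper.

**Theorem 3.3 (Uniform analyticity).** Let $F$ be the CDF of a GGC, and suppose that $F$ is continuous. Let $F(r)\ge e^{-\lambda}$ with $\lambda\ge1$. For every $x>r$, the function $F$ extends holomorphically to the disc $|z-x|<(x-r)/4$, and $|F(z)|\le e^{5\lambda}$ there.

*Proof.* Put $h=x-r$. First let $R$ be a finite sum of independent gamma variables with shapes $\alpha_j$ and rates $u_j$, where $\sum_j\alpha_j\ge2$. Then
$$\mathbb E e^{-sR}=e^{-\psi(s)},\qquad\psi(s)=\sum_j\alpha_j\log(1+s/u_j).$$

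*Choice of a base point.* Let $s_0$ minimize $sr-\psi(s)$ over $[0,4\lambda/h]$, and put $\bar x=\psi'(s_0)$. Comparing with $s=0$ gives
$$s_0r-\psi(s_0)\le0.\tag{4}$$
If $s_0<4\lambda/h$, minimality gives $\bar x\le r$. Suppose instead that $s_0=4\lambda/h$. Since $\psi$ is concave and $e^{-\psi(s_0)}\ge e^{-s_0r}F(r)$, we have $s_0\bar x\le\psi(s_0)\le s_0r+\lambda$. In both cases,
$$x-\bar x\ge3h/4.\tag{5}$$

*A bound along two rays.* For $t\ge0$ and $w=t(-1\pm i)$, we have $|1+w|^2=1-2t+2t^2\ge e^{-2t}$. That is, $|e^w/(1+w)|\le1$. Now let $\zeta=t(-1\pm i)$ and $w_j=\zeta/(u_j+s_0)$. Since $\bar x=\sum_j\alpha_j/(u_j+s_0)$,
$$\big|e^{\zeta\bar x-\psi(s_0+\zeta)+\psi(s_0)}\big|=\prod_j\left|\frac{e^{w_j}}{1+w_j}\right|^{\alpha_j}\le1.\tag{6}$$

*Inversion.* For $y>0$, the density of $R$ is
$$f(y)=\frac1{2\pi i}\int e^{sy-\psi(s)}\,ds,$$
integrated along $\operatorname{Re}s=s_0$. We may bend this line to the two rays $s_0+t(-1\pm i)$. Indeed, $\psi$ is holomorphic off the negative real axis, and the integrand is $O(|s|^{-2})$ on the connecting arcs.

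Let $|z-x|<h/4$ and $s=s_0+\zeta$. By (4) and (6),
$$|e^{sz-\psi(s)}|\le e^{s_0(\operatorname{Re}z-r)}\,e^{\operatorname{Re}(\zeta(z-\bar x))}.$$
The first factor is at most $e^{5\lambda}$. By (5), the second is at most $e^{-t(3-\sqrt2)h/4}\le e^{-th/3}$. So the integral along the rays extends $f$ holomorphically to the disc, with
$$|f(z)|\le\frac{2\sqrt2}{2\pi}\cdot\frac3h\,e^{5\lambda}\le\frac{2e^{5\lambda}}h.$$
Integrating from $x$ gives $|F(z)|\le1+e^{5\lambda}/2\le e^{5\lambda}$.

*Limits.* For a general GGC, take finite gamma sums that converge to it weakly. Add to the $n$th sum a gamma variable of shape $2$ and rate $n$. The resulting CDFs $F_n$ converge pointwise to $F$, because $F$ is continuous. Apply the bound above with $\lambda_n=\max\{\lambda,-\log F_n(r)\}$, which tends to $\lambda$. Montel's theorem gives the required extension of $F$. ∎

## 4 Exact composition of privacy curves

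Our algorithm stores the CDF of the ratio at each gate in the following form, where $B$ is the working precision.

**Definition 4.1.** A *$B$-spline sketch*, or *sketch*, is a function $\tilde F$ with breakpoints $0<x_0<\dots<x_{10B}$. It equals $0$ below $x_0$ and $1$ from $x_{10B}$ on. On each $[x_j,x_{j+1})$ it is a polynomial of degree at most $9B$. The breakpoints and the Chebyshev coefficients of the pieces are dyadic rationals with $O(B)$ bits.

A sketch need not be monotone, so $d\tilde F$ is a signed measure. For an internal gate, write $y\circ z$ for $yz$ or $py+(1-p)z$, as in (2). Given sketches of its inputs, define
$$\mathsf{Merge}(\tilde F_u,\tilde F_v)(x)=(d\tilde F_u\otimes d\tilde F_v)\{(y,z):y\circ z\le x\}.$$

> **Algorithm 1: ExactAccountant**
>
> **Input:** a circuit $C$ of depth $D$, a bound $\varepsilon_{\rm up}\ge0$, and $\eta\in(0,1)$.
>
> 1. Set $a=7+D+\lceil2\varepsilon_{\rm up}\rceil+\lceil\log_2(1/\eta)\rceil$.
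> 2. Let $B$ be the least integer with $B\ge50a$ and $B^{10D+5}2^{-B}\le2^{-a}$.
> 3. Set $C'=\mathsf{Regularize}(C,a)$.
> 4. Process the gates $w$ of $C'$ in topological order. At a leaf, let $G$ evaluate the CDF of $L_\mu$ to error $2^{-B}$. At any other gate, let $G$ evaluate $\mathsf{Merge}(\tilde F_u,\tilde F_v)$ to error $2^{-B}$. If $w$ has depth $j$, set $\tilde F_w=\mathsf{Compress}(G,\,B^{5j+4}2^{-B})$.
> 5. Return the sketch at the output gate. To answer a query $\varepsilon$, substitute it for $F$ in (3).

The first subroutine perturbs the circuit so that no ratio is concentrated on a very short interval. It returns another Gaussian circuit, so Proposition 3.2 still applies.

> **Algorithm 2: Regularize$(C,a)$**
>
> 1. Set $\tau=2^{-a}$ and $\Lambda=\lceil\sqrt{8a}\rceil$.
> 2. Replace each $\mu$ by the nearest multiple of $\tau$ in $[\tau,\Lambda]$.
> 3. Replace each $p$ by the nearest multiple of $\tau$ in $[\tau,1-\tau]$.
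> 4. For each internal gate $w$, add a gate $\mathsf{Choose}_\tau(\mathsf{Gauss}(1),w)$. Use the new gate wherever $w$ was used.

The second subroutine builds a sketch from approximate values of a CDF. Its mesh starts at a low quantile, which it finds by bisection.

> **Algorithm 3: Compress$(G,\xi)$**
>
> 1. Set $h=2^{-2B}$. By bisection on $h\mathbb Z\cap[0,2]$, find $r$ with $G(r-h)<2\xi\le G(r)$.
> 2. Set $x_j=r+(5/4)^jh$ for $0\le j\le10B$.
> 3. For each $[x_j,x_{j+1}]$, take its $9B+1$ Chebyshev nodes. Query $G$ at a multiple of $h$ within $h$ of each node, and interpolate these values at the nodes.
> 4. Round the Chebyshev coefficients to error $h$, and return the sketch.

## 5 Error analysis

We bound the error of each subroutine in turn. Write $\|\cdot\|$ for the supremum norm on $\mathbb R$. The first lemma is proved in Appendix A.

**Lemma 5.1.** Let $C$ have $m$ gates, depth $D$ and $k$ steps. Then $C'=\mathsf{Regularize}(C,a)$ has at most $2m+1$ gates and depth at most $2D$. The CDF of the ratio at each of its gates is $2^{50a}$-Lipschitz. For every $\varepsilon\ge0$,
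$$|\delta_C(\varepsilon)-\delta_{C'}(\varepsilon)|\le10ke^\varepsilon2^{-a}.$$

The next lemma is where Theorem 3.3 is used.

**Lemma 5.2.** Let $B\ge20$ and $2^{-B}\le\xi\le1/6$. Let $F$ be the CDF of a GGC with mean one, and suppose that $F$ is $2^B$-Lipschitz. If every value of $G$ is within $\xi$ of $F$, then $\mathsf{Compress}(G,\xi)$ returns a sketch with $\|\tilde F-F\|\le B\xi$. It makes $O(B^2)$ queries and takes time $\mathrm{poly}(B)$.

*Proof.* We have $F(0)=0$, and $F(2)\ge1/2$ by Markov's inequality. Hence $G(0)<2\xi\le G(2)$. Bisection preserves such a pair of inequalities, so it finds $r$ even though $G$ need not be monotone.

Moving the argument by $h$ changes $F$ by at most $2^{-B}\le\xi$. Therefore
$$F(r)\ge\xi\ge e^{-B},\qquad F(x_0)\le F(r-h)+2\xi\le5\xi.$$
Also $x_{10B}\ge8^Bh=2^B$, so $1-F(x_{10B})\le\xi$ by Markov's inequality. This bounds the error outside the mesh.

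The interval $[x_j,x_{j+1}]$ has half-length $(x_j-r)/8$. By Theorem 3.3 with $\lambda=B$, the function $F$ is holomorphic and bounded by $e^{5B}$ on the concentric disc of twice that radius. By Cauchy's estimates, its Taylor polynomial $T$ of degree $9B$ satisfies
$$|F-T|\le e^{5B}2^{-9B}\le\xi$$
on the interval. So the queried values are within $3\xi$ of the values of $T$ at the nodes.

Interpolation at $n+1$ Chebyshev nodes reproduces polynomials of degree $n$, and has operator norm at most $1+\frac2\pi\log(n+1)$ [Riv74]. Rounding the coefficients adds at most $(9B+1)h\le\xi$. The error on the interval is therefore at most
$$\Big(3\big(1+\tfrac2\pi\log(9B+1)\big)+2\Big)\xi\le B\xi.$$
The coefficients are cosine sums of the queried values, so they can be computed in time $\mathrm{poly}(B)$. ∎

**Lemma 5.3.** Let $F_w$ be the CDF at an internal gate of $C'$ with inputs $u,v$. Suppose that $\|\tilde F_u-F_u\|$ and $\|\tilde F_v-F_v\|$ are at most $\xi\le1$. Then
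$$\|\mathsf{Merge}(\tilde F_u,\tilde F_v)-F_w\|\le(300B^2+1)\,\xi.$$
At a dyadic point with $O(B)$ bits, the merge can be evaluated to error $2^{-B}$ in time $\mathrm{poly}(B)$.

*Proof.* The sketch $\tilde F_v$ takes values in $[-1,2]$. It has at most $90B^2$ monotone parts and $10B+1$ jumps. So $d\tilde F_v$ has total variation at most $300B^2$. Write
$$d\tilde F_u\otimes d\tilde F_v-dF_u\otimes dF_v=(d\tilde F_u-dF_u)\otimes d\tilde F_v+dF_u\otimes(d\tilde F_v-dF_v).$$
All these measures live on $(0,\infty)^2$, where each section of $\{y\circ z\le x\}$ is an initial interval. On this set the first term is thus at most $300B^2\xi$ in absolute value, and the second is at most $\xi$.

The merge equals
$$\int\tilde F_u(x/z)\,d\tilde F_v(z)\qquad\text{or}\qquad\int\tilde F_u\Big(\frac{x-(1-p)z}p\Big)\,d\tilde F_v(z).$$
The measure $d\tilde F_v$ consists of $O(B)$ atoms and a piecewise polynomial density. The integrand is a piecewise Laurent polynomial in $z$, with $O(B)$ rational breakpoints. So the integral is a rational number plus $O(B)$ rational multiples of logarithms of rationals. All these rationals have $\mathrm{poly}(B)$ bits and can be computed exactly. ∎

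**Theorem 5.4.** Let $C$ be a Gaussian circuit with $m$ gates and depth $D$. Algorithm 1 runs in time $m\cdot\mathrm{poly}(B)$, where
$$B=\tilde O\big(1+D+\varepsilon_{\rm up}+\log(1/\eta)\big).$$
From its output, $\delta_C(\varepsilon)$ can be computed to error $\eta$ in time $\mathrm{poly}(B)$, for any $\varepsilon\in[0,\varepsilon_{\rm up}]$.

*Proof.* Since $D\le a$, we have $B=O(a\log a)$. By Proposition 3.2 and Lemma 5.1, the CDF at every gate of $C'$ satisfies the hypotheses of Lemma 5.2.

We claim that a gate $w$ of depth $j$ satisfies
$$\|\tilde F_w-F_w\|\le B^{5j+5}2^{-B}.$$
For $j\le2D$, the right side is at most $2^{-a}<1/6$. By Lemma 5.2, it suffices to show that $G$ has error at most $B^{5j+4}2^{-B}$.

At a leaf this is immediate. The lognormal CDF is $\Phi((\log x+\mu^2/2)/\mu)$ with $\mu\ge2^{-a}$, and can be evaluated in time $\mathrm{poly}(B)$. At an internal gate, induction and Lemma 5.3 bound the error by
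$$(300B^2+1)B^{5j}2^{-B}+2^{-B}\le B^{5j+4}2^{-B}.$$
This proves the claim.

The final sketch thus has error at most $2^{-a}$, which changes (3) by at most $e^\varepsilon2^{-a}$. We evaluate (3) to error $2^{-a}$ by integrating the polynomial pieces. With Lemma 5.1, the total error is at most $12ke^{\varepsilon_{\rm up}}2^{-a}<\eta$. ∎

*Proof of Theorem 1.2.* By (2), the order of the steps does not affect $R$. Compose the copies of each setting by repeated squaring, and join the $s$ results by a balanced tree. This circuit has $O(s\log k)$ gates and depth $O(\log k)$. For random allocation, apply repeated squaring to $A_t$. Now use Theorem 5.4. ∎

**Corollary 5.5.** Let $\delta\in(0,1)$, and suppose that $\delta_C(\varepsilon_{\rm up})\le\delta/2$. Then $\varepsilon^*=\min\{\varepsilon\ge0:\delta_C(\varepsilon)\le\delta\}$ can be computed to error $\varepsilon_{\rm error}<1$ in time
$$m\cdot\mathrm{poly}\big(D,\ \varepsilon_{\rm up},\ \log(1/\delta),\ \log(1/\varepsilon_{\rm error})\big).$$

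*Proof.* The curve $\delta_C$ is convex and nonincreasing in $e^\varepsilon$. Comparing with its chord between $\varepsilon^*$ and $\varepsilon_{\rm up}$ gives
$$|\delta_C(\varepsilon)-\delta|\ge\tfrac\delta2e^{-\varepsilon_{\rm up}}|\varepsilon-\varepsilon^*|\qquad(0\le\varepsilon\le\varepsilon_{\rm up}).$$
Run Algorithm 1 with $\eta=\delta e^{-\varepsilon_{\rm up}}\varepsilon_{\rm error}/8$. Comparing the computed curve with $\delta$ then tells us on which side of $\varepsilon^*$ a point lies, unless the point is within $\varepsilon_{\rm error}/2$ of it. Bisection finishes the proof. ∎

**Corollary 5.6.** For every Gaussian circuit, a sketch with $B=O(1+\varepsilon_{\rm up}+\log(1/\eta))$ determines $\delta_C$ on $[0,\varepsilon_{\rm up}]$ to error $\eta$.

*Proof.* Replace $R$ by $(1-\tau)R+\tau L_1$, where $L_1$ is independent of $R$ and $\tau=\eta e^{-\varepsilon_{\rm up}}/8$. This changes $g_R$ by at most $2\tau$, and so changes (3) by at most $\eta/4$. The new variable is a GGC with mean one and density at most $e/\tau$. Apply Lemma 5.2 to its exact CDF, with $\xi=2^{-B}$. ∎

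## 6 Limits of exact accounting

Fix an even, convex, piecewise polynomial function $V$ on $\mathbb R$, with finitely many pieces and rational breakpoints and coefficients. Assume that $V(x)>V(0)$ for $x\ne0$. Let $N$ have density $\nu\propto e^{-V}$. Adding $N$ to a real statistic of sensitivity $\mu$ has privacy curve $\delta(N\|N+\mu)$.

In the problem $\mathsf{Exact}_V$, the input is an integer $b$ in unary, rationals $\mu_1,\dots,\mu_k\in[1/b,1]$, and a rational $\varepsilon\in[0,b]$. The output is the value at $\varepsilon$ of the composition of these $k$ curves, to error $2^{-b}$.

**Theorem 6.1.** If $V$ is a polynomial, then $\mathsf{Exact}_V$ is solvable in polynomial time. Otherwise it is #P-hard under polynomial-time Turing reductions.

The proof is in Appendix B. Each breakpoint of $V$ produces singular points in the law of a PRV. The singular points of a composition are sums of these, and can encode subset sums.

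Even for Gaussian noise, the dependence on $\varepsilon_{\rm up}$ is needed.

**Proposition 6.2.** If $\varepsilon$ is given in binary, computing the privacy curve of DP-SGD to error $2^{-b}$, with $b$ in unary, is #P-hard.

*Proof.* Given positive integers $w_1,\dots,w_k,T$, it is #P-hard to count the $\beta\in\{0,1\}^k$ with $\sum_i\beta_iw_i>T$. Take a large integer $M$, sampling probability $1/2$, and rationals $\mu_i$ with $|\mu_i^2/2-Mw_i|\le1$. The PRV of step $i$ for $\delta(P\|Q)$ is
$$Y_i=\log\frac{1+\exp((2\beta_i-1)\mu_i^2/2+\mu_iZ_i)}2,$$
where $\beta_i$ is a fair bit and $Z_i$ is standard normal. Hence $|Y_i-M\beta_iw_i|\le2+\mu_i|Z_i|$.

Put $\varepsilon=M(T+1/2)$. By (1) and Markov's inequality,
$$\delta(P\|Q)(\varepsilon)=\Pr\Big[\sum_i\beta_iw_i>T\Big]+O\Big(k\sqrt{\max_iw_i/M}\Big).$$
A value of $M$ with polynomially many bits makes the error less than $2^{-k-2}$. Also $\delta(Q\|P)(\varepsilon)=0$ for such $M$, because $R\ge2^{-k}$. So $b=k+3$ determines the count. ∎

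**Scope.** Theorem 5.4 concerns independent Gaussian noise, independent sampling of records, and the addition or removal of one record. It does not cover shuffled batches of fixed size, replacement of a record, or general correlated noise. We have not optimized the polynomial or implemented the algorithm, and make no claim that it beats FFT accountants at low precision.

## A Missing Proof in Error Analysis

*Proof of Lemma 5.1.* The bounds on size and depth are immediate.

**Accuracy.** For positive variables with mean one, define
$$\rho(R,R')=\sup_{t>0}\frac{|g_R(t)-g_{R'}(t)|}{1+t}.$$
This satisfies the triangle inequality, and $\rho(R,R')\le\mathbb E|R-R'|$ under any coupling. By (3), the corresponding privacy curves differ by at most $(1+e^\varepsilon)\rho(R,R')$.

Let $S$ be an independent positive variable with mean one, and let $0<p\le1$. Then
$$g_{RS}(t)=\mathbb E\,[S\,g_R(t/S)],$$
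$$g_{pR+(1-p)S}(t)=\mathbb E\Big[\min((1-p)S,t)+p\,g_R\Big(\frac{(t-(1-p)S)_+}p\Big)\Big].$$
Replacing $R$ by $R'$ changes either expression by at most $(1+t)\rho(R,R')$. So the changes made at the nodes of the unfolded tree add up. They are of four kinds.

- Moving $\mu\le\Lambda$ to $\mu'$ costs at most $\tau$, since $\mathbb E|L_\mu-L_{\mu'}|=2d_{\rm TV}(\mathcal N(\mu,1),\mathcal N(\mu',1))\le|\mu-\mu'|$.
- Moving $\mu>\Lambda$ to $\Lambda$ costs at most $\tau$, since $0\le g_{L_\mu}(t)\le\sqrt t\,\mathbb E\sqrt{L_\mu}=\sqrt t\,e^{-\mu^2/8}\le\sqrt t\,\tau$ for all $\mu\ge\Lambda$.
- Rounding $p$ costs at most $\tau\,\mathbb E|R_u-R_v|\le2\tau$.
- An inserted gate costs at most $\tau\,\mathbb E|L_1-R_w|\le2\tau$.

There are $k$ leaves and $k-1$ internal nodes, so the total is at most $5k\tau$.

**Densities.** The variable $L_\mu$ has density at most $e^{\mu^2}/\mu$, and $\mathbb E[1/L_\mu]=e^{\mu^2}$. Put $A=e^{\Lambda^2}/\tau$. At each leaf of $C'$, both the density and $\mathbb E[1/R]$ are at most $A$. The same holds at each inserted gate, because its ratio is $\tau L_1$ plus an independent positive variable.

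Every other gate takes its inputs from gates of these two types. The density of a product is at most $A\cdot\mathbb E[1/R_v]\le A^2$. The density of $pR_u+(1-p)R_v$ is at most $A/\max(p,1-p)\le2A$. Since $\Lambda^2\le16a$, all densities are at most $A^2\le2^{50a}$. ∎

## B Proof of Theorem 6.1

In this appendix, $c,C>0$ are constants that depend only on $V$, and $d$ is the largest degree of a piece. Pieces are taken to be maximal. We have $\nu(x)\le Ce^{-c|x|}$. The PRV of $\delta(N\|N+\mu)$ is
$$Y_\mu=\ell_\mu(N),\qquad\ell_\mu(x)=V(x+\mu)-V(x),$$
and $\ell_\mu$ is nondecreasing. If $[y,y+t]$ lies in a non-affine piece and $t\le1$, then
$$V'(y+t)-V'(y)\ge ct^d.\tag{7}$$
To see this, note that $u\mapsto V''(y+tu)$ is a nonnegative polynomial on $[0,1]$. By equivalence of norms, its integral is at least a constant times the absolute value of its leading coefficient.

**Lemma B.1.** Let $\mu\le1$. Let $I$ be an open interval on which $V(x)$ and $V(x+\mu)$ are polynomials and $\ell_\mu'\ge\gamma$, where $0<\gamma\le1$. On $\ell_\mu(I)$, the density $f$ of $Y_\mu$ satisfies
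$$\sup|f^{(j)}|+\int|f^{(j)}|\le\big(2(j+1)/\gamma\big)^{C(j+1)}.$$
Moreover, $f^{(j)}$ tends to zero at any infinite endpoint.

*Proof.* Write $\ell=\ell_\mu$. By induction, $f^{(j)}(\ell(x))=P_j(x)\nu(x)/\ell'(x)^{2j+1}$, where $P_0=1$ and
$$P_{j+1}=(P_j'-V'P_j)\,\ell'-(2j+1)\,\ell''P_j.$$
So $P_j$ has degree $O(j)$ and coefficients at most $(C(j+1))^j$. The exponential decay of $\nu$ gives the claims. ∎

### B.1 One piece

Suppose that $V$ is a polynomial, so $d\ge2$. Let $\varphi_i$ be the characteristic function of $Y_{\mu_i}$, and put
$$g(t)=\frac{e^{-it\varepsilon}}{1+it}\prod_{i=1}^k\varphi_i(t).$$
By (1) and Fourier inversion, the answer is
$$\frac12+\frac1\pi\int_0^\infty\Psi(t)\,dt,\qquad\Psi(t)=\frac{g(t)-g(-t)}{2it}.$$

By (7), Lemma B.1 applies to $Y_{\mu_1}$ on all of $\mathbb R$, with $\gamma=cb^{-d}$. Integrating by parts $b+2$ times gives $|\varphi_1(t)|\le(T/2|t|)^{b+2}$ for some $T=\mathrm{poly}(b)$. So the integral beyond $T$ is at most $2^{-b-2}$.

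We use the following fact. Suppose a function is holomorphic and bounded by $2^n$ within distance $1/2$ of an interval of length at most $n$. Then its integral can be computed to error $2^{-n}$ from $\mathrm{poly}(n)$ values with $\mathrm{poly}(n)$ bits. To do so, cut the interval into parts of length at most $1/2$ and interpolate on each, as in Lemma 5.2.

Since $|\ell_\mu(x)|\le C(1+|x|^{d-1})$, each $\varphi_i$ is holomorphic and bounded by $C$ on $|\operatorname{Im}t|\le1$. Hence $\Psi$ is holomorphic and bounded by $2^{O(k+b)}$ on $|\operatorname{Im}t|\le1/2$. By the fact, it remains to evaluate $\varphi_i(t)$ for $|t|\le T$, to polynomially many bits.

We have $\varphi_i(t)=\int e^{it\ell_{\mu_i}(x)}\nu(x)\,dx$. Truncate this to an interval of polynomial length. Near that interval the integrand is holomorphic and bounded by $2^{\mathrm{poly}(k,b)}$, so the fact applies again. The normalizing constant of $\nu$ is computed in the same way.

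### B.2 Several pieces

Suppose that $V$ is not a polynomial. Fix a rational $\mu_0\in(0,1/2]$ such that every piece is longer than $4\mu_0$. We only use $\mu$ close to $\mu_0$. Let $\kappa_0$ be the unit mass at $0$. For $l\ge1$, let $\kappa_l$ be the gamma density with shape $l$ and rate $1$. Then
$$\kappa_l*\kappa_{l'}=\kappa_{l+l'},\qquad\kappa_l'=\kappa_{l-1}-\kappa_l,\qquad0\le\kappa_l\le1\quad(l\ge1).\tag{8}$$

**Singular points of one PRV.** We identify $q\ge2$ points $s_j(\mu)$. Each has an order $r_j$ and a nonzero coefficient $c_j(\mu)$ that is smooth in $\mu$. Each $s_j$ is a polynomial with rational coefficients, and the numbers $v_j=s_j'(\mu_0)$ are distinct.

*Case 1: $V$ has an affine piece.* The affine pieces have distinct slopes $v_j$. No slope is zero, and $V$ is even, so there are at least two. When $[N,N+\mu]$ lies in the $j$th affine piece, $Y_\mu$ equals $s_j(\mu)=v_j\mu$. Let $c_j(\mu)>0$ be the probability of this event, and put $r_j=0$.

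The rest of the law gives mass at most $Ch^{1/(d+1)}$ to any interval of length $h$. Indeed, discard the $x$ within distance $t$ of a point $a$ or $a-\mu$, where $a$ is a breakpoint. These have probability $O(t)$. At any remaining $x$ for which $[x,x+\mu]$ is not in an affine piece, we have $\ell_\mu'(x)\ge ct^d$. This follows from (7), or from the change of slope between two affine pieces. So the mass is $O(t+h/t^d)$, and we take $t=h^{1/(d+1)}$.

*Case 2: $V$ has no affine piece.* By (7), $\ell_\mu'\ge c$ wherever it is defined. Each breakpoint $a$ gives two points,
$$\ell_\mu(a)=V(a+\mu)-V(a),\qquad\ell_\mu(a-\mu)=V(a)-V(a-\mu).$$
These are the $s_j(\mu)$. Their derivatives $V'(a\pm\mu_0)$ are distinct, since $V'$ is strictly increasing.

For both points, let $r_j\ge1$ be the lowest order of a derivative of $V$ that jumps at $a$. Near $a$ and near $a-\mu$, the function $\ell_\mu$ is $C^{r_j-1}$ with a jump in its derivative of order $r_j$. The same then holds for its inverse. The CDF of $N$ is $C^{r_j}$ there, with positive derivative. So the first derivative of the density $f$ of $Y_\mu$ to jump at $s_j$ has order $r_j-1$. Let $c_j(\mu)\ne0$ be this jump.

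For any $n$, we have the expansion
$$f=\sum_{j=1}^q\sum_{l=r_j}^{n+1}c_{j,l}\,\kappa_l(\cdot-s_j)+\kappa_{n+1}*g,\qquad c_{j,r_j}=c_j(\mu).\tag{9}$$
Here $c_{j,l}$ is the jump of $(1+\partial)^{l-1}f$ at $s_j$, and $g=(1+\partial)^{n+1}f$, with all derivatives taken piecewise. To obtain (9), apply the distributional identity $f=\kappa_1*(1+\partial)f$ a total of $n+1$ times, separating the point masses each time. By Lemma B.1, $|c_{j,l}|$ and $\int|g|$ are at most $2^{\mathrm{poly}(n)}$.

**The reduction.** Given nonnegative integers $w_1,\dots,w_m,T$, it is #P-hard to find the number $\#$ of subsets of the $w_i$ with sum $T$. Below, poly denotes a polynomial in the length of this input that does not depend on the parameter $\theta$.

Order the points so that $v_1>v_2>\cdots$. Let $K$ be a common denominator of all $v_j$ and $s_j(\mu_0)$. Let $H$ be an integer larger than $4K\max_j|v_j|\cdot(1+T+\sum_iw_i)$. For a small power $\theta$ of $1/4$, compose $2m$ mechanisms with sensitivities
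$$\mu_i=\mu_0+\theta(H^i+w_i),\qquad\mu_i'=\mu_0+\theta H^i\qquad(1\le i\le m).$$
Let $\delta$ be the composed curve, and put
$$x^*=m\big(s_1(\mu_0)+s_2(\mu_0)\big)+\theta\Big((v_1+v_2)\sum_iH^i+v_2\sum_iw_i+(v_1-v_2)T\Big).$$

A *pattern* $\pi$ chooses indices $j_i,j_i'$ for each $i$. Its location is $s(\pi)=\sum_i\big(s_{j_i}(\mu_i)+s_{j_i'}(\mu_i')\big)$. By Taylor expansion,
$$s(\pi)-x^*=\frac{e_*}K+\frac\theta K\Big(e_0+\sum_{i=1}^mH^ie_i\Big)+O(\theta^22^{\rm poly}),$$
where $e_*$ is an integer, and
$$e_i=K(v_{j_i}+v_{j_i'}-v_1-v_2),\qquad e_0=K\Big(\sum_iw_i(v_{j_i}-v_2)-(v_1-v_2)T\Big).$$

The integers $e_0,\dots,e_m$ are less than $H$ in absolute value. So the bracket vanishes only if they all vanish. This happens exactly when $\{j_i,j_i'\}=\{1,2\}$ for all $i$ and $\sum_{i:j_i=1}w_i=T$. In that case $e_*=0$ too. Call such patterns *good*; there are $\#$ of them.

For small $\theta$, good patterns lie within $\theta^22^{\rm poly}$ of $x^*$. All other patterns lie at distance at least $\theta/(2K)$.

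**Reading off the count.** Put $n=m(r_1+r_2)$ and $h=\theta^{3/2}$. Let $W$ be the open interval of radius $(n+2)h$ around $x^*$. For small $\theta$, it contains exactly the good locations.

Let $f_Y$ be the law of the total PRV. By (1), $\delta''-\delta'=f_Y$ as distributions, and $|\delta'|\le1$. Hence
$$\delta^{(n+2)}=f_Y^{(n)}+\dots+f_Y'+f_Y+\delta'.$$
We claim that on $W$,
$$\delta^{(n+2)}=\sum_{\pi\text{ good}}c(\pi)\,\kappa_0(\cdot-s(\pi))+\text{a signed measure of total variation at most }h^c2^{\rm poly},\tag{10}$$
where $c(\pi)=\prod_ic_{j_i}(\mu_i)\,c_{j_i'}(\mu_i')$.

In Case 1 we have $n=0$. Expand the convolution of the $2m$ laws into atoms and remainders. The products of atoms give the sum in (10). All other terms contain a remainder, so together they give $W$ mass $O(mh^{1/(d+1)})$.

In Case 2, convolve the expansions (9). Each term is a multiple of some $\kappa_l(\cdot-s(\pi))$, or is $\kappa_{n+1}$ convolved with an integrable function. The coefficients and $L^1$ norms sum to at most $2^{\rm poly}$.

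By (8), the derivatives of $\kappa_l$ of order at most $n$ are bounded by $2^n$ away from $0$. If $l>n$, they are bounded functions on all of $\mathbb R$. If $l=n$, the only singular part is the mass $\kappa_0$ in the $n$th derivative. For a good pattern, every term has $l\ge n$. Equality holds only for the leading term, whose coefficient is $c(\pi)$. Everything else contributes a function bounded by $2^{\rm poly}$ on $W$. This proves (10).

Let $M$ be the density of a sum of $n+2$ independent uniform variables on $[-1/2,1/2]$. It is $1$-Lipschitz and bounded by $1$, and $M(0)\ge1/(n+2)$. The central difference of order $n+2$ satisfies
$$\Delta:=h^{-n-1}\sum_{i=0}^{n+2}(-1)^{n-i}\binom{n+2}i\,\delta\Big(x^*+\big(i-\tfrac{n+2}2\big)h\Big)=\int M\Big(\frac{y-x^*}h\Big)\,\delta^{(n+2)}(dy).$$
For a good pattern, $|s(\pi)-x^*|/h\le\theta^{1/2}2^{\rm poly}$. Also $c(\pi)$ is within $\theta2^{\rm poly}$ of $(c_1(\mu_0)c_2(\mu_0))^m$. So (10) gives
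$$\Delta=\big(c_1(\mu_0)c_2(\mu_0)\big)^mM(0)\,\big(\#+O(\theta^c2^{\rm poly})\big).$$

Choose $\theta$, with polynomially many bits, so that the error term is less than $2^{-m-4}$. The instance $w_i=T=0$ has $2^m$ solutions and the same prefactor. The ratio of the two values of $\Delta$ therefore determines $\#$.

Both values can be computed from polynomially many calls to $\mathsf{Exact}_V$ with polynomial $b$. For negative arguments, symmetry of the noise gives $\delta(-\varepsilon)=1-e^{-\varepsilon}+e^{-\varepsilon}\delta(\varepsilon)$, and the arguments have absolute value $O(m)$. Hence $\mathsf{Exact}_V$ is #P-hard. ∎
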